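\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\HH}{\mathbb H}
\newcommand{\form}[2]{(#1\,|\,#2)}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[Closure order on nilpotent orbits]{The closure order on nilpotent orbits
of classical groups over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when one nilpotent orbit of an orthogonal, symplectic, unitary or
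quaternionic unitary group over a local field of characteristic not $2$ lies in
the closure of another. For every $k$, the form $\form{v}{X^kw}$ attached to the
smaller orbit must be a subform of the one attached to the larger orbit. Over
$p$-adic fields this amounts to the dominance order together with explicit
conditions in Witt groups. The same criterion holds in the presence of a cyclic
grading.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be the group of points of a reductive group over a local field $F$, and
let $\g$ be its Lie algebra. The nilpotent $G$-orbits in $\g$ are ordered by
inclusion of their closures, taken in the topology of $F$. This \emph{closure
order} is basic to harmonic analysis on $G$. When $F$ is $p$-adic, the character
of an irreducible representation is, near the identity, a linear combination of
Fourier transforms of nilpotent orbital integrals \cite{HC}. The maximal orbits
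occurring in this expansion form the wave front set, and they govern the
degenerate Whittaker models of the representation \cite{MW}.

For classical groups over archimedean fields, the order is known. Over
$\mathbb C$, Gerstenhaber \cite{Ger} and Hesselink \cite{Hes} showed that $X$
lies in the closure of the orbit of $Y$ exactly when
\begin{equation}\label{eq:dominance}
\rank X^k\le \rank Y^k\quad\text{for all }k.
\end{equation}
Over $\mathbb R$, \DJ okovi\'c \cite{Djo} refined these ranks to signatures,
which are read from signed Young diagrams.

Over non-archimedean fields, the orbits have long been classified, both by
partitions and forms \cite{SS,Wal} and by Bruhat--Tits theory \cite{DeB,Nev}.
The inequalities \eqref{eq:dominance} are still necessary, but they do not
distinguish between orbits with the same partition, and we know of no earlier
description of the order itself. Work on wave front sets often passes to an
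algebraic or unramified closure of $F$ instead \cite{Oka,Tsa}.

Here we describe the order for all classical isometry groups. Our model is
Wyser's description of the Bruhat order on clans \cite{Wys}. He starts from
``rank numbers'' which determine an orbit, obtains the closure by relaxing
equalities of rank numbers to inequalities, and proves that the inequalities
suffice by constructing curves in the larger orbit. We replace the numbers by
hermitian forms, and the inequalities by embeddings of forms.

Throughout, $F$ is a local field of characteristic not $2$. Residue
characteristic $2$ is allowed. The algebra $D$ is $F$, a quadratic extension of
$F$, or a quaternion division algebra over $F$, with its standard involution.
A \emph{space of sign} $\varepsilon=\pm1$ is a finite-dimensional right
$D$-vector space with a nondegenerate form satisfying
\[
\form{va}{wb}=\bar a\form{v}{w}b,\qquad \form{w}{v}=\varepsilon\overline{\form{v}{w}}.
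\]
It is \emph{quadratic} if $D=F$ and $\varepsilon=1$, and we write
$\langle b_1,\dots,b_n\rangle$ for a diagonal quadratic space. Linear maps,
dimensions and ranks are taken over $D$. The isometry group of a space $W$ is
$G(W)$, and its Lie algebra is
$\g(W)=\{X \mid \form{Xv}{w}+\form{v}{Xw}=0\}$. We fix a space $V$ of sign
$\varepsilon$ and put $G=G(V)$, $\g=\g(V)$. For nilpotent $X,Y\in\g$, we write
$X\le Y$ if $X\in\overline{G\cdot Y}$.

\begin{definition}
Let $X\in\g$ be nilpotent and let $k\ge0$. The $k$th \textbf{rank form} of $X$ is
\[
V_k(X)=V/\ker X^k,\quad\text{with the form }\form{v}{X^kw}.
\]
It is a space of sign $(-1)^k\varepsilon$ and dimension $\rank X^k$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $X,Y\in\g$ be nilpotent. Then $X\le Y$ if and only if $V_k(X)$ embeds
isometrically in $V_k(Y)$ for every $k\ge1$.
\end{theorem}

The usual parameters of the orbit of $X$ are the spaces
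\[
M_k(X)=\ker X^k/(\ker X^{k-1}+X\ker X^{k+1})\qquad(k\ge1),
\]
with the forms $\form{v}{X^{k-1}w}$. The dimension of $M_k(X)$ is the number of
Jordan blocks of size $k$. To state the theorem in these terms, write $[M]$ for
the Witt class of a space $M$, and $|\omega|$ for the dimension of the
anisotropic representative of a Witt class $\omega$. Given $X$ and $Y$, put
\begin{align*}
d_k&=\rank Y^k-\rank X^k,\\
\omega_k&=\sum_{j\ge0}(-1)^j\big([M_{k+2j+1}(Y)]-[M_{k+2j+1}(X)]\big).
\end{align*}

\begin{corollary}\label{cor:witt}
We have $X\le Y$ if and only if $|\omega_k|\le d_k$ for all $k\ge1$. For
non-archimedean $F$, this reads as follows.
\begin{enumerate}
\item If $D$ is a quadratic extension of $F$, then $X\le Y$ if and only if
\eqref{eq:dominance} holds and $\omega_k=0$ whenever $d_k=0$.
\item If $G$ is orthogonal or symplectic, then $X\le Y$ if and only if
\eqref{eq:dominance} holds and $|\omega_k|\le d_k$ whenever
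$(-1)^k\varepsilon=1$ and $d_k\le2$.
\end{enumerate}
\end{corollary}

For example, let $G=Sp_4(F)$. Take $Y$ regular with $M_4(Y)=\langle b\rangle$,
and $X$ of Jordan type $(2,2)$ with $M_2(X)=M$. Then $(d_1,d_2,d_3)=(1,2,1)$, and
the only condition which can fail is $|\omega_1|\le1$. So $X\le Y$ exactly when
$M$ represents $-b$. Over $\mathbb Q_p$ with $p$ odd there are four regular
orbits and seven orbits of type $(2,2)$. One of the seven lies below all four
regular orbits, and each of the other six lies below exactly two.

Special orthogonal groups require no further conditions.

\begin{corollary}\label{cor:so}
Let $V$ be quadratic, and let $X,Y\in\g$ be nilpotent and not conjugate under
$O(V)$. Then $X\in\overline{SO(V)\cdot Y}$ if and only if $X\le Y$.
\end{corollary}

Finally, let $\Gamma=\mathbb Z/m\mathbb Z$ with $m\ge0$. A \emph{graded space of
weight} $\kappa\in\Gamma$ is a space $V=\bigoplus_{i\in\Gamma}V^i$ with
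$\form{V^i}{V^j}=0$ unless $i+j=\kappa$. Let $G_0\subseteq G$ consist of the
elements of degree $0$, and $\g_1\subseteq\g$ of the elements of degree $1$. The
rank forms of a nilpotent element of $\g_1$ inherit gradings from $V$.

\begin{theorem}\label{thm:graded}
Let $X,Y\in\g_1$ be nilpotent. Then $X\in\overline{G_0\cdot Y}$ if and only if
$V_k(X)$ embeds in $V_k(Y)$ by a degree-preserving isometry for every $k\ge1$.
\end{theorem}

\begin{remark}
For $F=\mathbb C$ and $F=\mathbb R$, Theorem \ref{thm:main} recovers the results
of \cite{Ger,Hes,Djo} for isometry groups, and our proof does not use them. For
$F=\mathbb C$ and $m=2$, Theorem \ref{thm:graded} is due to Ohta \cite{Oht}. The
Cayley transform carries Theorem \ref{thm:main} over to unipotent conjugacy
classes.
\end{remark}

\begin{remark}\label{rmk:covers}
The proofs in \cite{Wys} and \cite{Djo} reduce to a short list of elementary
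moves, each involving a bounded part of the parameter. This reduction is
impossible over $p$-adic fields. Example \ref{ex:cover} gives covering relations
$X<Y$ in which $X$ and $Y$ have arbitrarily many Jordan blocks and no common
orthogonal summand. We therefore construct a curve directly for every pair
satisfying the embedding conditions.
\end{remark}

\begin{remark}
The chains of linear maps used below are those of Kraft and Procesi \cite{KP}.
Over $\mathbb C$, the equations in Proposition \ref{prop:direction} define the
quiver varieties which model transverse slices to nilpotent orbits
\cite{Nak,Maf,Li}, and Lemma \ref{lem:smooth} is the usual smoothness argument at
a stable point \cite{Nak}. The difficulty over $F$ is to find a \emph{rational}
stable point. We find one by first choosing an isotropic subspace at each vertex.
The equations then become linear, and ask for an isomorphism between two generic
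representations of a quiver of type $A$.
\end{remark}

Our results leave the following open.

\begin{question}
What is the closure order for special unitary groups, and for exceptional groups,
over a non-archimedean field?
\end{question}

Section \ref{sec:known} collects background. Theorem \ref{thm:main} is proved in
Section \ref{sec:proof}, and the remaining statements in Section \ref{sec:rest}.

\section{Describing the closure order on nilpotent orbits}

We first describe the orbits themselves in terms of chains of linear maps. We
then deform such chains to reach the closures.

\subsection{Known results on forms and orbits}\label{sec:known}

We call a subspace \emph{isotropic} if the form vanishes identically on it. We
write $\HH$ for the hyperbolic plane of the sign under discussion. The following
facts are in \cite[Ch.~7]{Sch}.
\begin{enumerate}
\item (Witt extension.) An injective form-preserving linear map from a subspace
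of a space $W$ into $W$ extends to an element of $G(W)$.
\item (Witt cancellation.) If $U\perp W\cong U\perp W'$, then $W\cong W'$.
\item An isotropic subspace $T$ lies in a subspace isometric to $\HH^{\dim T}$,
whose orthogonal complement is isometric to $T^\perp/T$.
\end{enumerate}

We also use the implicit function theorem over $F$ \cite[Part II]{Ser}. Let
$\Phi(s,z)$ be a polynomial map between finite-dimensional $F$-vector spaces.
Suppose that $\Phi(0,z_0)=0$ and that the derivative in $z$ is surjective at
$(0,z_0)$. Then there is a continuous function $z(s)$, defined near $0$, with
$z(0)=z_0$ and $\Phi(s,z(s))=0$.

The adjoint of a linear map $A\colon U\to W$ between spaces is defined by
$\form{u}{A^*w}=\form{Au}{w}$. We have $(AB)^*=B^*A^*$, and $\g(W)$ is defined by
$X^*=-X$. If $U$ and $W$ have opposite signs, then $A^{**}=-A$, so that
$A^*A\in\g(U)$ and $AA^*\in\g(W)$.

Let $W_0,W_1,\dots$ be spaces of alternating signs, almost all zero. A
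\emph{chain} on these spaces is a sequence $A$ of linear maps
$A_k\colon W_{k-1}\to W_k$, $k\ge1$. For $k\ge1$, put
\begin{align*}
\tau_k(A)&=(A_{k+1},A_k^*)\colon W_k\to W_{k+1}\perp W_{k-1},\\
\mu_k(A)&=\tau_k(A)^*\tau_k(A)=A_{k+1}^*A_{k+1}-A_kA_k^*\in\g(W_k),
\end{align*}
and write $\mu=(\mu_k)_{k\ge1}$. Thus $\mu_k(A)=0$ exactly when $\tau_k(A)$ has
isotropic image.

The \emph{standard chain} $P$ of a nilpotent $X\in\g$ consists of the projections
$P_k\colon V_{k-1}(X)\to V_k(X)$. The adjoint $P_k^*$ is induced by $X$ and is
injective. Hence $\mu(P)=0$, every $\tau_k(P)$ is injective, and $P_1^*P_1=X$.
The next two lemmas are versions over $F$ of observations in \cite{KP}.

\begin{lemma}\label{lem:relation}
For $k\ge1$, we have $V_{k+1}(X)\perp V_{k-1}(X)\cong\HH^{\rank X^k}\perp M_k(X)$.
\end{lemma}

\begin{proof}
The image $T$ of $\tau_k(P)$ consists of the classes of the pairs $(w,Xw)$. The
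class of $(x,y)$ is orthogonal to $T$ exactly when $X^k(y-Xx)=0$. Modulo $T$ we
may take $x=0$, and then $y\in\ker X^k$. The class of $(0,y)$ lies in $T$ exactly
when $y\in\ker X^{k-1}+X\ker X^{k+1}$. So $T^\perp/T\cong M_k(X)$, and fact (3)
applies.
\end{proof}

\begin{lemma}\label{lem:orbit}
Let $Y\in\g$ be nilpotent, and let $A$ be a chain on the spaces $W_k=V_k(Y)$. If
$\mu(A)=0$ and every $\tau_k(A)$ is injective, then $A_1^*A_1\in G\cdot Y$. In
particular, the rank forms determine the orbit.
\end{lemma}

\begin{proof}
Each $A_k^*$ is injective, by descending induction on $k$. Indeed, $A_k^*v=0$
gives $A_{k+1}^*A_{k+1}v=0$, hence $A_{k+1}v=0$, hence $\tau_k(A)v=0$.

The group $\prod_{k\ge0}G(W_k)$ acts on chains by $A_k\mapsto g_kA_kg_{k-1}^{-1}$.
This preserves the hypotheses and conjugates $A_1^*A_1$ by $g_0$. Let $Q$ be the
standard chain of $Y$, and suppose that $A_j=Q_j$ for all $j>k$. Then
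$A_kA_k^*=Q_kQ_k^*$, so the injective maps $A_k^*$ and $Q_k^*$ pull the form of
$W_{k-1}$ back to the same form. Witt extension gives $g_{k-1}\in G(W_{k-1})$
with $g_{k-1}A_k^*=Q_k^*$. After acting by $g_{k-1}$, we have $A_j=Q_j$ for all
$j\ge k$. By descending induction we reach $A=Q$, and $Q_1^*Q_1=Y$.

For the last assertion, apply this to the standard chain of an element whose rank
forms are isometric to those of $Y$.
\end{proof}

Every sequence of spaces $M_k$ of signs $(-1)^{k-1}\varepsilon$, almost all zero,
comes from a nilpotent element on some space of sign $\varepsilon$. One takes the
orthogonal sum of the spaces $M_k\oplus XM_k\oplus\dots\oplus X^{k-1}M_k$, where
$\form{X^iv}{X^jw}$ is $(-1)^i\form{v}{w}$ if $i+j=k-1$ and is $0$ otherwise.

\subsection{The proof of Theorem \ref{thm:main}}\label{sec:proof}

Necessity of the embedding conditions is a semicontinuity argument. For
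sufficiency, write $V_k(Y)=V_k(X)\perp\Delta_k$. The argument has three steps.
\begin{enumerate}
\item Solve a smaller system of quadratic equations on the spaces $\Delta_k$.
\item Show that the solution found is a smooth point of that system.
\item Use it as the tangent direction of a curve of chains which starts at the
standard chain of $X$, and whose other points satisfy Lemma \ref{lem:orbit}.
\end{enumerate}

We begin with a general position statement.

\begin{lemma}\label{lem:avoid}
Let $N$ be a space containing an isotropic subspace of dimension $d$, and let
$S,S'$ be subspaces of codimension at least $d$. If $N$ is quadratic and $d>0$,
assume that $S'\ne S'^\perp$. Then $N$ has an isotropic subspace $T$ of dimension
$d$ with $T\cap S=T\cap S'=0$.
\end{lemma}

\begin{proof}
We use induction on $d$, and may assume $d>0$. Enlarge $S$ and $S'$ to
codimension exactly $d$. In the quadratic case we can arrange that $S'$ is not
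isotropic. Indeed, if the original $S'$ is isotropic, then $\dim S'<\frac12\dim N$,
and we begin the enlargement with a non-isotropic vector. If $N$ is a quadratic
plane, we take for $T$ an isotropic line different from $S$. Assume from now on
that $N$ is not a quadratic plane.

We claim that no finite union of proper subspaces contains all isotropic vectors.
Let $\varepsilon'$ be the sign of $N$. Choose isotropic vectors $e,f$ with
$\form{e}{f}=1$, and let $N_0$ be their orthogonal complement. The vectors
\[
e+v+f\big(\theta-\tfrac12\form{v}{v}\big)
\qquad(v\in N_0,\ \theta\in D,\ \theta+\varepsilon'\bar\theta=0)
\]
are isotropic. Their span contains $e$, and it contains $N_0$, as one sees by
comparing $v$ with $-v$. It also contains $f$: either some $\theta$ is nonzero,
or $N$ is quadratic and some $\form{v}{v}$ is nonzero. So no proper subspace
contains all these vectors. They depend polynomially on $(v,\theta)$, which
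ranges over a vector space over the infinite field $F$. This proves the claim.

Choose an isotropic vector $t$ outside $S$, $S'$, $S^\perp$ and $S'^\perp$. If
$N$ is quadratic and $d\ge2$, then $S'$ has at most two isotropic hyperplanes,
since a nonzero quadratic form has at most two linear factors. These hyperplanes
are nonzero, and we also choose $t$ outside their orthogonal complements. Then
$S'\cap t^\perp$ is not isotropic.

The space $t^\perp/tD$ contains an isotropic subspace of dimension $d-1$, by Witt
cancellation. The subspaces $S\cap t^\perp$ and $S'\cap t^\perp$ inject into it
with codimension $d-1$. By induction, some isotropic subspace of dimension $d-1$
meets both images in zero. Take $T$ to be its preimage in $t^\perp$.
\end{proof}

The following proposition is the main step.

\begin{prop}\label{prop:direction}
Let $\Delta_0=0,\Delta_1,\Delta_2,\dots$ be spaces of alternating signs
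$\varepsilon_k$ and dimensions $d_k$, almost all zero. For $k\ge1$ let $L_k$ be a
space of sign $-\varepsilon_k$, and suppose that
\[
N_k=\Delta_{k+1}\perp L_k\perp\Delta_{k-1}
\]
contains an isotropic subspace of dimension $d_k$. Then there are linear maps
$a_k\colon\Delta_{k-1}\to\Delta_k$ and $c_k\colon\Delta_k\to L_k$ such that, for
every $k\ge1$, the map
\[
(a_{k+1},c_k,a_k^*)\colon\Delta_k\to N_k
\]
is injective with isotropic image.
\end{prop}

\begin{proof}
Put $m_k=\min(d_k,d_{k+1})$.

\emph{Step 1: the images.} We choose isotropic subspaces $T_k\subseteq N_k$ of
dimension $d_k$, and complete flags in all $T_k$ and $\Delta_k$, so that the
projections $\pi_k^\pm\colon T_k\to\Delta_{k\pm1}$ have the following properties.
\begin{itemize}
\item[(a)] For $i\le m_k$, the map $\pi_k^+$ carries the $i$-dimensional member
of the flag of $T_k$ onto the $i$-dimensional member of the flag of
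$\Delta_{k+1}$.
\item[(b)] For $i\le m_{k-1}$, the preimage under $\pi_k^-$ of the member of
codimension $i$ in $\Delta_{k-1}$ is the member of codimension $i$ in $T_k$.
\end{itemize}
Take any flag in $\Delta_1$. For $k=1,2,\dots$ in turn, we use the flag of
$\Delta_{k-1}$ to produce $T_k$, its flag, and the flag of $\Delta_{k+1}$.

Choose a complete flag $N_k=S_0\supset S_1\supset\cdots$, indexed by codimension,
which has $\Delta_{k+1}$ as a member and in which $S_0,\dots,S_{d_{k-1}}$ are the
preimages of the members of the flag of $\Delta_{k-1}$. Put $S=S_{d_k}$. If
$d_{k+1}=0$, put $S'=0$. Otherwise put
\[
S'=S_{d_k-m_k}\cap(L_k\perp\Delta_{k-1}).
\]
In the latter case $S_{d_k-m_k}$ contains $\Delta_{k+1}$, since it is either
$N_k$ or has dimension $\dim N_k-d_k+d_{k+1}\ge d_{k+1}$. Therefore $S'$ has
codimension $d_k-m_k+d_{k+1}\ge d_k$. Moreover $S'\ne S'^\perp$, because
$\Delta_{k+1}$ lies in $S'^\perp$ but not in $S'$.

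In both cases, Lemma \ref{lem:avoid} gives $T_k$ with $T_k\cap S=T_k\cap S'=0$.
As $N_k=T_k\oplus S$, the subspaces $T_k\cap S_i$ for $0\le i\le d_k$ form a
complete flag of $T_k$, and (b) holds. The map $\pi_k^+$ is injective on the
$m_k$-dimensional member: if $m_k>0$, its kernel there is $T_k\cap S'$. So we can
choose the flag of $\Delta_{k+1}$ to satisfy (a).

\emph{Step 2: a normal form.} Call a basis \emph{adapted} if its initial segments
span the members of the chosen flag. We claim that there are adapted bases
$(t_{k,i})$ of $T_k$ and $(e_{k,i})$ of $\Delta_k$ with
\begin{equation}\label{eq:normal}
\pi_k^+t_{k,i}=e_{k+1,i},\qquad \pi_{k+1}^-t_{k+1,j}=e_{k,\,j+d_k-d_{k+1}}.
\end{equation}
Here $e_{k,i}$ means $0$ unless $1\le i\le d_k$.

We argue by descending induction, so suppose the bases with index $k+1$ have been
chosen. By (a), the vectors $e_{k+1,i}$ with $i\le m_k$ lift to the first $m_k$
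vectors of an adapted basis of $T_k$. If $d_k>m_k$, the span of these lifts maps
onto $\Delta_{k+1}$, so the remaining basis vectors can be corrected to lie in
$\ker\pi_k^+$. This gives the first equation. By (b), the images of the last
$m_k$ vectors $t_{k+1,j}$ can serve as the last $m_k$ vectors of an adapted basis
of $\Delta_k$. If $d_{k+1}>m_k$, then (b) with $i=d_k$ shows that the other
$t_{k+1,j}$ lie in $\ker\pi_{k+1}^-$. This gives the second equation.

\emph{Step 3: the maps.} Let $(f_{k,j})$ be the basis of $\Delta_k$ for which
$\form{e_{k,i}}{f_{k,j}}$ is $1$ if $i+j=d_k+1$ and is $0$ otherwise. Define
signs by $\sigma_1=1$ and $\sigma_{k+1}=\varepsilon_k\sigma_k$, and isomorphisms
\[
\phi_k\colon\Delta_k\to T_k,\qquad \phi_kf_{k,i}=\sigma_kt_{k,i}.
\]
By \eqref{eq:normal}, both
\[
\form{\pi_k^+\phi_kf_{k,i}}{f_{k+1,j}}\quad\text{and}\quad
\form{f_{k,i}}{\pi_{k+1}^-\phi_{k+1}f_{k+1,j}}
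\]
equal $\sigma_k$ if $i+j=d_{k+1}+1$, and both vanish otherwise. Hence
$\pi_{k+1}^-\phi_{k+1}=(\pi_k^+\phi_k)^*$. Put $a_1=0$ and
$a_{k+1}=\pi_k^+\phi_k$, and let $c_k$ be the $L_k$-component of $\phi_k$. Then
$(a_{k+1},c_k,a_k^*)=\phi_k$, as required.
\end{proof}

Keep this notation. Let $\mathcal E$ be the $F$-vector space of all collections
of linear maps $x=(a_k,c_k)_{k\ge1}$, and let
$\h_\Delta=\bigoplus_{k\ge1}\g(\Delta_k)$. Define
$\nu\colon\mathcal E\to\h_\Delta$ by
\[
\nu_k(x)=a_{k+1}^*a_{k+1}-a_ka_k^*+c_k^*c_k.
\]
Let $x_0\in\mathcal E$ be given by Proposition \ref{prop:direction}. The isotropy
of the images says that $\nu(x_0)=0$.

\begin{lemma}\label{lem:smooth}
The derivative of $\nu$ at $x_0$ is surjective.
\end{lemma}

\begin{proof}
Let $\tr$ denote the trace of the underlying $F$-linear map. It is invariant
under taking adjoints. Since $2$ is invertible, $\tr(AB)$ is a perfect pairing
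between linear maps in opposite directions, and it is nondegenerate on each
$\g(\Delta_k)$. Let $\xi=(\xi_k)\in\h_\Delta$ be orthogonal to the image of the
derivative, and put $\xi_0=0$. Varying $c_k$ by $c'$, or $a_k$ by $a'$, gives
\[
2\tr(\xi_kc_k^*c')=0,\qquad 2\tr\big((\xi_{k-1}a_k^*-a_k^*\xi_k)a'\big)=0
\]
for all $c'$ and $a'$. From these equations and their adjoints we obtain
\[
c_k\xi_k=0,\qquad a_k^*\xi_k=\xi_{k-1}a_k^*,\qquad a_k\xi_{k-1}=\xi_ka_k.
\]
So the images $I_k$ of the $\xi_k$ satisfy $c_kI_k=0$,
$a_k^*I_k\subseteq I_{k-1}$ and $a_{k+1}I_k\subseteq I_{k+1}$.

We show by descending induction that $a_k^*$ is injective on $I_k$. If $v\in I_k$
and $a_k^*v=0$, then $\nu_k(x_0)=0$ gives $a_{k+1}^*a_{k+1}v=0$, so $a_{k+1}v=0$.
Thus $(a_{k+1},c_k,a_k^*)$ kills $v$, and $v=0$. Since $I_0=0$, it follows that
every $I_k$ is zero. Hence $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
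Suppose first that $X\le Y$. Fix $k$ and a complement $C$ to $\ker X^k$ in $V$.
The form $\beta(v,w)=\form{v}{X^kw}$ is nondegenerate on $C$. The map
$g\mapsto\beta(g\,\cdot,g\,\cdot)$, from $\End(C)$ to the forms on $C$ of the
same sign, has surjective derivative at $g=1$. So all forms of this sign near
$\beta$ are isometric to $\beta$. This applies to $\form{v}{Y'^kw}$ when
$Y'\in G\cdot Y$ is close to $X$. For such $Y'$, the projection $C\to V_k(Y')$
yields an isometric embedding of $V_k(X)$ in $V_k(Y')\cong V_k(Y)$.

Conversely, put $U_k=V_k(X)$ and $W_k=V_k(Y)$, and suppose that
$W_k=U_k\perp\Delta_k$ for all $k$. Here $\Delta_0=0$ and $\dim\Delta_k=d_k$.
Lemma \ref{lem:relation}, applied to $X$ and to $Y$, and Witt cancellation give
\begin{equation}\label{eq:mesh}
\Delta_{k+1}\perp M_k(X)\perp\Delta_{k-1}\cong\HH^{d_k}\perp M_k(Y).
\end{equation}
Let $\mathcal C$ be the $F$-vector space of chains on the $W_k$. Regard the
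standard chain $P$ of $X$ as an element of $\mathcal C$, extending it by zero on
the $\Delta_k$. Then $\mu(P)=0$, $P_1^*P_1=X$ and $\ker P_k^*=\Delta_k$.

Inside $U_{k+1}\perp U_{k-1}$, choose a subspace isometric to $\HH^{\dim U_k}$
which contains the image of $\tau_k(P)$, and let $L_k\cong M_k(X)$ be its
orthogonal complement. Then $N_k=\Delta_{k+1}\perp L_k\perp\Delta_{k-1}$ is a
nondegenerate subspace of $W_{k+1}\perp W_{k-1}$, orthogonal to the image of
$\tau_k(P)$. By \eqref{eq:mesh}, Proposition \ref{prop:direction} applies. Let
$\mathcal E$, $\nu$ and $x_0$ be as above.

Put $\h=\bigoplus_{k\ge1}\g(W_k)$, and let $\rho\colon\h\to\h_\Delta$ extract the
diagonal blocks belonging to the $\Delta_k$. Write
$\mu(A,A')=\mu(A+A')-\mu(A)-\mu(A')$, so that
\[
\mu_k(A,A')=\tau_k(A)^*\tau_k(A')+\tau_k(A')^*\tau_k(A).
\]
For $x=(a_k,c_k)\in\mathcal E$, let $c_k^\pm\colon\Delta_k\to U_{k\pm1}$ be the
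components of $c_k$, with $c_0^+=0$. Define a chain $A^x$, depending
$F$-linearly on $x$, by
\[
A^x_k=\begin{pmatrix}0&c_{k-1}^+\\-(c_k^-)^*&a_k\end{pmatrix}\colon
U_{k-1}\perp\Delta_{k-1}\to U_k\perp\Delta_k.
\]
The map $\tau_k(A^x)$ sends $U_k$ into $\Delta_{k+1}\perp\Delta_{k-1}$, and it
restricts to $(a_{k+1},c_k,a_k^*)$ on $\Delta_k$. In particular its image lies in
$N_k$. Therefore
\begin{equation}\label{eq:tangent}
\mu(P,A^x)=0,\qquad \rho(\mu(A^x))=\nu(x).
\end{equation}

We next show that
\begin{equation}\label{eq:image}
\{\mu(P,B)\mid B\in\mathcal C\}=\ker\rho.
\end{equation}
We have
\[
\mu_k(P,B)=(P_{k+1}^*B_{k+1}+B_{k+1}^*P_{k+1})-(P_kB_k^*+B_kP_k^*),
\]
and both parenthesized terms have zero $\Delta_k$-block. This gives one
inclusion. For the other, we choose the $B_k$ by descending induction. It
suffices to solve $P_kB_k^*+B_kP_k^*=h$ for a given $h\in\g(W_k)$ with zero
$\Delta_k$-block. Let $\pi$ be the orthogonal projection onto $U_k$, and put
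$z=h\pi-\frac12\pi h\pi$. Then $h=z-z^*$. Since $z$ vanishes on
$\Delta_k=\ker P_k^*$, we can write $z=B_kP_k^*$. Then $z^*=-P_kB_k^*$, which
proves \eqref{eq:image}.

By \eqref{eq:tangent}, for $s\in F$ we have
$\mu(P+sA^x+s^2B)=s^2\,\Phi(s,x,B)$, where
\[
\Phi(s,x,B)=\mu(P,B)+\mu(A^x)+s\,\mu(A^x,B)+s^2\mu(B).
\]
Since $\nu(x_0)=0$, \eqref{eq:tangent} and \eqref{eq:image} give a chain $B^0$
with $\Phi(0,x_0,B^0)=0$. The derivative of $\Phi$ in $(x,B)$ is surjective at
this point. Indeed, its image contains $\ker\rho$ by \eqref{eq:image}, and maps
onto $\h_\Delta$ by Lemma \ref{lem:smooth}. The implicit function theorem gives
continuous functions $x(s)$ and $B(s)$, with $x(0)=x_0$, such that the chains
\[
A(s)=P+sA^{x(s)}+s^2B(s)
\]
satisfy $\mu(A(s))=0$ for all small $s$.

For $s\neq0$, consider the linear map which equals $\tau_k(A(s))$ on $U_k$ and
$s^{-1}\tau_k(A(s))$ on $\Delta_k$. As $s\to0$, it converges to the map which
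equals $\tau_k(P)$ on $U_k$ and $\tau_k(A^{x_0})$ on $\Delta_k$. Both of these
restrictions are injective. Their images meet in zero, since the second lies in
$N_k$ and the first in $N_k^\perp$. So the limit is injective, and hence
$\tau_k(A(s))$ is injective for all $k$ and all small $s\ne0$.

By Lemma \ref{lem:orbit}, the elements $A_1(s)^*A_1(s)$ lie in $G\cdot Y$ for
these $s$. They converge to $P_1^*P_1=X$, so $X\le Y$.
\end{proof}

\subsection{The proofs of the corollaries and of Theorem \ref{thm:graded}}
\label{sec:rest}

Lemma \ref{lem:relation} gives $[V_{k-1}(X)]+[V_{k+1}(X)]=[M_k(X)]$, and therefore
\begin{equation}\label{eq:class}
[V_k(X)]=\sum_{j\ge0}(-1)^j[M_{k+2j+1}(X)]\qquad(k\ge0).
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:witt}]
By \eqref{eq:class}, $\omega_k=[V_k(Y)]-[V_k(X)]$. In particular
$|\omega_k|\equiv d_k\pmod2$. A space is determined by its dimension and its Witt
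class. So $V_k(X)$ embeds in $V_k(Y)$ exactly when some space of dimension $d_k$
has class $\omega_k$, that is, when $|\omega_k|\le d_k$.

Over a non-archimedean local field, quadratic spaces of dimension at least $5$
have nonzero isotropic vectors \cite[Ch.~VI]{Lam}. Thus $|\omega_k|\le4$ for
quadratic spaces. Passing to trace forms gives $|\omega_k|\le2$ when $D$ is a
quadratic extension. For alternating forms, $\omega_k=0$. Statements (1) and (2)
follow from these bounds and the parity relation.
\end{proof}

We can now exhibit the covering relations promised in Remark \ref{rmk:covers}.

\begin{example}\label{ex:cover}
Let $F=\mathbb Q_p$ with $p\equiv3\pmod4$, let $n\ge3$, and let $V$ be symplectic
of dimension $n(n+1)$. Choose $X$ and $Y$ whose nonzero parameters are
\begin{align*}
M_2(X)=M_{2n}(X)&=\langle-1\rangle,& M_{2j}(X)&=\langle1\rangle\quad(1<j<n),\\
M_{2n+2}(Y)&=\langle(-1)^{n+1}p\rangle,& M_{2j}(Y)&=\langle-1\rangle\quad(1<j<n).
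\end{align*}
Since $-1$ is not a square, $X$ and $Y$ have no common orthogonal summand. We
have $(d_1,\dots,d_{2n+1})=(1,2,\dots,2,1)$. As $\langle1,1,1,1\rangle$ is
hyperbolic, the nonzero classes $\omega_k$ are represented by
\[
\Delta_1=\langle-p\rangle,\quad
\Delta_{2j+1}=\langle1,(-1)^{j+1}p\rangle\ \ (1\le j<n),\quad
\Delta_{2n+1}=\langle(-1)^{n+1}p\rangle.
\]
So $X\le Y$ by Corollary \ref{cor:witt}.

Suppose that $X\le Z\le Y$ with $Z\notin G\cdot X$. Write
$V_k(Z)\cong V_k(X)\perp\Delta_k'$ and $d_k'=\dim\Delta_k'$. By Witt
cancellation, $\Delta_k'$ embeds in $\Delta_k$. For odd $k$, the relation
\eqref{eq:mesh} for $X$ and $Z$ gives $2d_k'\le d_{k-1}'+d_{k+1}'$. Hence
$d_k'=2$ for some even $k$.

For any such $k$, the space $\Delta_{k+1}'\perp M_k(X)\perp\Delta_{k-1}'$
contains $\HH^2$, and we claim that $d_{k\pm1}'=d_{k\pm1}$. For $k=2$ or $k=2n$
this follows by counting dimensions. For the other $k$, failure would make this
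space isometric to $\HH^2$. It would also contain the anisotropic space
$\langle1,1,\pm p\rangle$, which is impossible.

On the other hand, $d_k'=2$ at an odd $k$ forces $d_{k\pm1}'=2$. These two
implications give $d_k'=d_k$ for all $k$, so $Z\in G\cdot Y$. Thus the orbit of
$Y$ covers that of $X$.
\end{example}

\begin{proof}[Proof of Corollary \ref{cor:so}]
Suppose that $X\le Y$. For any $r\in O(V)$ of determinant $-1$,
\[
\overline{O(V)\cdot Y}=\overline{SO(V)\cdot Y}\cup r\cdot\overline{SO(V)\cdot Y}.
\]
So the conclusion holds if $X$ or $Y$ commutes with such an $r$. This is the case
for any nilpotent $Z$ with $M_k(Z)\ne0$ for some odd $k$. Indeed, choose
$v\in\ker Z^k$ with $\form{v}{Z^{k-1}v}\ne0$. The span of $v,Zv,\dots,Z^{k-1}v$
is nondegenerate and $Z$-stable, and we let $r$ be $-1$ on it and $1$ on its
orthogonal complement. By transitivity, it suffices to find such a $Z$ with
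$X\le Z\le Y$.

We may assume that all Jordan blocks of $X$ have even size. Let $k$ be the least
index at which $d_k$ is maximal. Then $d_k>0$, and \eqref{eq:mesh} gives
$\dim M_k(X)\ge2d_k-d_{k-1}-d_{k+1}>0$. So $k$ is even, $M_k(X)$ is alternating,
and $\Delta_k$ is quadratic. Choose a summand $\langle b\rangle$ of $\Delta_k$.

Define the parameters of $Z$ from those of $X$ by removing $\HH$ from $M_k$ and
adding $\langle b\rangle$ to both $M_{k-1}$ and $M_{k+1}$. Comparing dimensions
and using \eqref{eq:class}, we find $V_k(Z)\cong V_k(X)\perp\langle b\rangle$ and
$V_j(Z)\cong V_j(X)$ for $j\ne k$. The case $j=0$ allows us to take $Z\in\g$, and
Theorem \ref{thm:main} gives $X\le Z\le Y$. The converse implication is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graded}]
We repeat the proof of Theorem \ref{thm:main} with graded subspaces and
homogeneous maps, and check each point at which the grading matters.

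A graded space $W$ of weight $\kappa$ is the orthogonal sum of the ordinary
spaces $W^i$ with $2i=\kappa$ and the dual pairs $W^i\oplus W^{\kappa-i}$ with
$2i\ne\kappa$. The degree $0$ isometry group of a dual pair is $GL(W^i)$, and
facts (1)--(3) of Section \ref{sec:known} hold for it by elementary linear
algebra. So these facts hold for graded spaces, with dimension replaced by graded
dimension. The proof of necessity is unchanged, with $C$ graded and $g$ of degree
$0$.

The space $W_k=V_k(Y)$ has weight $\kappa-k$. We use chains with $A_k$ of degree
$0$, so that $A_k^*$ and $\mu_k(A)$ have degree $1$. In $W_{k+1}\perp W_{k-1}$ we
lower the degrees of the second summand by $1$. This makes it a graded space of
weight $\kappa-k-1$, and $\tau_k(A)$ has degree $0$. Lemmas \ref{lem:relation} and
\ref{lem:orbit} and the relation \eqref{eq:mesh} now hold as graded statements,
with $M_k$ graded as $T^\perp/T$. In particular, $N_k$ contains a graded
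isotropic subspace with the graded dimension of $\Delta_k$.

Steps 1 and 2 of Proposition \ref{prop:direction} are carried out separately in
each
\[
N_k^i=\Delta_{k+1}^i\oplus L_k^i\oplus\Delta_{k-1}^{i+1},
\]
with $\dim T_k^i=\dim\Delta_k^i$. Put $i'=\kappa-k-1-i$. If $i=i'$, then Lemma
\ref{lem:avoid} applies to $N_k^i$ as before. If $i\ne i'$, take any graded
isotropic subspace of $N_k^i\oplus N_k^{i'}$ of the required dimensions, and
translate it by $g\in GL(N_k^i)$. There are two avoidance conditions in each of
the two degrees. Each holds on a nonempty Zariski open subset of the $F$-vector
space $\End(N_k^i)$, so all four can be met at once.

In Step 3, the basis $(f_{k,j})$ of $\Delta_k^i$ is taken dual, in reverse order,
to the chosen basis of $\Delta_k^{i'+1}$. The maps to be compared are
\[
\pi_k^+\colon T_k^i\to\Delta_{k+1}^i\quad\text{and}\quad
\pi_{k+1}^-\colon T_{k+1}^{i'}\to\Delta_k^{i'+1}.
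\]
By duality, $\dim T_k^i=\dim\Delta_k^{i'+1}$ and
$\dim\Delta_{k+1}^i=\dim T_{k+1}^{i'}$. So the same computation applies, and it
produces $a_k$ and $c_k$ of degree $0$.

Finally, we replace $\mathcal E$ and $\mathcal C$ by their parts of degree $0$,
and $\h$ and $\h_\Delta$ by their parts of degree $1$. The trace form pairs
degree $1$ perfectly with degree $-1$, so Lemma \ref{lem:smooth} holds with the
$\xi_k$ of degree $-1$. The chain $A^x$ has degree $0$. In the proof of
\eqref{eq:image}, both $z$ and $P_k^*$ have degree $1$, so $B_k$ can be chosen of
degree $0$. The curve $A(s)$ is then constructed as before, and
$A_1(s)^*A_1(s)\in G_0\cdot Y$ converges to $X$.
\end{proof}

\end{document}
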